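\documentclass[10pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks[3]

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\A{{\mathcal A}}
\newcommand\Rr{{\mathcal R}}
\newcommand\Hh{{\mathcal H}}
\newcommand\CC{{\mathbb C}}
\newcommand\RR{{\mathbb R}}
\newcommand\ZZ{{\mathbb Z}}
\newcommand\NN{{\mathbb N}}
\newcommand\PP{{\mathbb P}}
\newcommand\Sh{{\mathfrak s}}
\newcommand\eps{\varepsilon}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\lc}{lc}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\supp}{supp}

\title{Classification of the Krall discrete orthogonal polynomials}
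\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine all infinite sequences of orthogonal polynomials which are eigenfunctions of a
difference operator of finite order. Up to an affine change of variable, their moment functionals
are Mellin-Barnes integrals of Charlier, Meixner or Hahn type in which finitely many poles have been
deleted from each Gamma factor. Neither positivity nor a bound on the order is assumed, and the
difference operators are described as well. In particular, for real shifts, the only positive
measures of infinite support with this property are the Krall-Charlier measures, the Krall-Meixner
measures, and the limits of the latter found by Dur\'an in 2021.
\end{abstract}

\section{Introduction}
A second order differential or difference equation is enough to single out the classical and the
classical discrete families among all orthogonal polynomials (see \cite{La} for the discrete case).
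H.~L.~Krall asked what happens for differential operators of higher order, and settled the order
four \cite{Kr}. The answer for arbitrary order has been given very recently by Castillo and Shapiro
\cite{CS}.

The discrete counterpart of this problem goes back to Askey \cite[p.~418]{BGR}. It asks for the
orthogonal polynomials, called Krall discrete polynomials, which are eigenfunctions of a non-scalar
operator
\begin{equation}\label{op}
D=\sum_{l}h_l\Sh_l,\qquad \Sh_lp(x)=p(x+l),
\end{equation}
where the sum is finite and the $h_l$ are polynomials. The numbers $l$ with $h_l\ne0$ are the
\emph{shifts} of $D$. They are usually taken to be integers, and then the order of $D$ is the
difference between the largest and the smallest one. We allow arbitrary complex shifts.

The first non-classical solutions are due to Dur\'an \cite{du0,du1}. His conjectures, proved with de
la Iglesia in \cite{DdI,DdI2}, provide Christoffel transforms of the four classical discrete
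measures. Those with infinite support are the Krall-Charlier and Krall-Meixner measures
\begin{gather}
\sum_{x=0}^\infty\prod_{f\in F_1}(x-f)\,\frac{a^x}{x!}\,\delta_x,\label{kc}\\
\sum_{x=0}^\infty\prod_{f\in F_1}(x-f)\prod_{f\in F_2}(x+c+f)\,\frac{a^x\Gamma(x+c)}{x!}\,\delta_x,
\qquad c\ne0,-1,-2,\dots,\label{km}
\end{gather}
where $F_1,F_2$ are finite sets of positive integers. That this list was incomplete was shown in
\cite[Theorem 3.6]{du}. If $c$ is a negative integer and
\begin{equation}\label{cover}
\{0,1,\dots,-c\}\subset F_1\cup(-c-F_2),
\end{equation}
then (\ref{km}) has a limit, which gives new solutions:
\begin{equation}\label{kl}
\sum_{x\in\NN\setminus F_1}\prod_{h\in\Hh}(x-h)\,a^x\delta_x,
\end{equation}
where $\Hh=\big[(F_1\cup(-c-F_2))\setminus\{0,\dots,-c\}\big]\cup\big[F_1\cap(-c-F_2)\big]$.
All these results are constructions. As far as we know, no converse was available for operators of
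arbitrary order.

In this paper we prove that converse. We show that the orthogonal polynomials $(p_n)_{n\ge0}$ of a
moment functional are eigenfunctions of a non-scalar operator (\ref{op}) if and only if, up to a
constant factor and an affine change of variable, the functional is
$$
p\mapsto\int p(x)w_+(x)w_-(x)\,dx .
$$
Here $w_+$ and $w_-$ are the two halves of the Mellin-Barnes weight of Charlier, Meixner or Hahn,
with finitely many poles deleted from each Gamma factor, and the path separates the poles of $w_+$
from those of $w_-$ (Definition \ref{pair} and Theorem \ref{main}). The condition (\ref{cover}) says
exactly that such a path exists.

Sufficiency is proved in Section \ref{sect3} by counting dimensions. Here our result overlaps with
\cite{DdI,DdI2,du}, where determinantal formulas for the polynomials are also given. Our argument
yields the same bound for the order. It covers all complex parameters at once, degenerate or not,
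and needs no hypothesis on Casorati determinants.

Necessity, which is the main point, is proved in Section \ref{sect4}. The use of iterated
commutators and of formal eigenfunctions comes from the theory of bispectral operators \cite{DG,Wi}.
Our first steps, namely the rationality of the recurrence coefficients and the symbol calculus which
bounds their growth, are the same as in \cite[Sections 3.1 and 3.2]{CS}. The rest of the argument
rests on the shifts. We use the two formal solutions of the recurrence relation to locate the poles
of $w_+$ and $w_-$, and to show that they are disjoint.

In Section \ref{sect5} we deduce that, for real shifts, the positive measures among (\ref{kc}),
(\ref{km}) and (\ref{kl}) are the only positive solutions with infinite support. We also list those
of order four, and we decide which modifications of finitely many masses of a Meixner measure are
solutions. Section \ref{sect6} shows that mixing shifts and derivatives produces nothing new.

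We only deal with infinite sequences. Any finite sequence $p_0,\dots,p_n$ with $\deg p_j=j$ consists
of eigenfunctions of some non-scalar operator (\ref{op}). For finite families the problem therefore
needs a restriction on the order, and we do not study it.

\section{Preliminaries}
We write $\NN=\{0,1,\dots\}$, $\PP=\CC[x]$ and $t^+=\max(t,0)$. The leading coefficient of a
polynomial $h$ is $\lc(h)$. For a rational function $h$, $\deg h$ is its degree at infinity and
$\ord_\xi h$ is its order of vanishing at $\xi$.

For a linear functional $u$ on $\PP$ and $q\in\PP$ we set $\langle qu,p\rangle=\langle u,qp\rangle$.
The functional is \emph{quasi-definite} if there are monic polynomials $p_n$, $n\ge0$, with
$\deg p_n=n$, such that $\langle u,p_np_j\rangle$ vanishes exactly when $n\ne j$. An operator $Y$ on
$\PP$ has adjoint $Y^*$ if $\langle u,(Yp)q\rangle=\langle u,pY^*q\rangle$ for all $p,q\in\PP$.
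For a quasi-definite $u$ the adjoint is unique, and the $p_n$ are eigenfunctions of $D$ if and only
if $D^*=D$ and $D$ does not raise degrees. By Taylor's formula, the operator (\ref{op}) is
\begin{equation}\label{taylor}
D=\sum_{j\ge0}\frac{G_j}{j!}\frac{d^j}{dx^j},\qquad G_j=\sum_l l^jh_l .
\end{equation}
Hence it does not raise degrees if and only if $\deg G_j\le j$ for all $j$.

\subsection{Finite sets of positive integers and Gamma functions}
For a finite, possibly empty, set $F$ of positive integers we put
$$
\Gamma_F(x)=\Gamma(x)\prod_{f\in F}(x+f).
$$
This function has no zeros. Its poles are simple and form the set $-(\NN\setminus F)$. For $l\ge1$,
let $e_l(F)$ be the number of $f\in F$ with $f-l\in\NN\setminus F$. Below the $i$-th element $f$ of
$F$ there are $f-i+1$ elements of $\NN\setminus F$, and so
\begin{equation}\label{hooks}
\sum_{l\ge1}e_l(F)=\sum_{f\in F}f-\binom{|F|}{2}.
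\end{equation}

\subsection{Pairs of Charlier, Meixner and Hahn type}
\begin{definition}\label{pair}
A \emph{pair} is a couple of functions $(w_+,w_-)$ of one of the types
\begin{align*}
&\text{(C)}&w_+&=(-a)^x,&w_-&=\Gamma_{F_1}(c_1-x),\\
&\text{(M)}&w_+&=(-a)^x\Gamma_{F_2}(c_2+x),&w_-&=\Gamma_{F_1}(c_1-x),\\
&\text{(H)}&w_+&=\Gamma_{F_2}(c_2+x)\Gamma_{F_4}(c_4+x),&
w_-&=\Gamma_{F_1}(c_1-x)\Gamma_{F_3}(c_3-x).
\end{align*}
Here $c_i\in\CC$, the $F_i$ are finite sets of positive integers, $a\ne0$ and
$|\arg(-a)|\le\pi$. In type (M) we also require $|a|\le1$ and $a\ne1$. The pair is \emph{separated}
if $w_+$ and $w_-$ have no common pole.
\end{definition}

We write $w=w_+w_-$, and $m_\pm(\xi)\ge0$ for the order of $\xi$ as a pole of $w_\pm$. We set
$\tau=1$ in types (C) and (M), $\tau=2$ in type (H), and
$$
N=\sum_i\Big(\sum_{f\in F_i}f-\binom{|F_i|}{2}\Big).
$$
The function $w(x+1)/w(x)$ is rational, and as $x\to\infty$
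\begin{equation}\label{asym}
\frac{w(x+1)}{w(x)}\sim\frac ax\ \text{ in type (C)},\qquad
\to a\ \text{ in type (M)},\qquad \to1\ \text{ in type (H)}.
\end{equation}

To a separated pair we associate the functional
\begin{equation}\label{uw}
\langle u_w,p\rangle=\frac1{2\pi i}\int_\Lambda p(x)w(x)\,dx .
\end{equation}
The simple path $\Lambda$ is oriented upwards, and outside a compact set it consists of two
half-lines with directions $e^{\pm i\pi/4}$. It leaves the poles of $w_+$ on its left and those of
$w_-$ on its right. By the reflection and Stirling formulas, $w$ decays at least exponentially along
such half-lines, uniformly under bounded translations. Thus the integral converges and does not
depend on $\Lambda$. When all the $F_i$ are empty, these are the classical functionals with complex
parameters (see \cite{As,CSL}).

In type (C), and in type (M) with $|a|<1$, we can close the path to the right. With $c=c_1+c_2$,
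this shows that $u_w$ is a nonzero multiple of
\begin{equation}\label{res}
\sum_{j\in\NN\setminus F_1}\prod_{f\in F_1}(j-f)\,\frac{a^j\,\Gamma_{F_2}(j+c)}{j!}\,\delta_{c_1+j},
\end{equation}
where the factor $\Gamma_{F_2}$ is omitted in type (C). For $c_1=0$ this is (\ref{kc}) or, if
$c\notin-\NN$, (\ref{km}). If $c\in-\NN$, the pair is separated if and only if (\ref{cover}) holds,
which excludes $c=0$. Since $\Gamma(x+1)=x(x-1)\cdots(x+c)\Gamma(x+c)$, the measure (\ref{res}) is
then (\ref{kl}).

Finally, if all the $F_i$ are empty and $\Re c_i>0$, then
\begin{equation}\label{mass}
\langle u_w,1\rangle\ne0 .
\end{equation}
Indeed, summing residues gives $(-a)^{c_1}e^a$ in type (C), and $(-a)^{c_1}\Gamma(c)(1-a)^{-c}$ in
type (M) (by continuity if $|a|=1$). In type (H) the path can be moved to the imaginary axis, and
Barnes' lemma \cite[\S14.52]{WW} gives
$$
\frac{\Gamma(c_1+c_2)\Gamma(c_1+c_4)\Gamma(c_3+c_2)\Gamma(c_3+c_4)}{\Gamma(c_1+c_2+c_3+c_4)}.
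$$

\section{Krall discrete functionals from separated pairs}\label{sect3}
In this Section $(w_+,w_-)$ is a separated pair. We first construct difference operators for $u_w$,
and then characterize $u_w$ by Pearson equations. Symmetry of difference operators and the
associated Pearson equations were already the starting point of \cite{du0}.

For $l\ge1$, let $P_l$ be the monic polynomial with
\begin{equation}\label{Pl}
\ord_\xi P_l=\sum_\pm\big(m_\pm(\xi)-m_\pm(\xi+l)\big)^+,\qquad\xi\in\CC,
\end{equation}
and put
$$
P_{-l}(x)=\frac{P_l(x-l)w(x-l)}{w(x)},\qquad
e_l=\sum_{\xi\in\CC}\sum_\pm\big(m_\pm(\xi)-m_\pm(\xi\mp l)\big)^+,\qquad e_0=0 .
$$
Since $t\mapsto t^+$ is subadditive, $e_l\le\sum_ie_l(F_i)$, with equality in types (C) and (M). By
(\ref{hooks}), $\sum_le_l\le N$.

\begin{lemma}\label{adj}
For $l\ge1$, $P_{-l}$ is a polynomial and $\deg P_l\le\deg P_{-l}=\tau l+e_l$. With respect to
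$u_w$, the operator $P_l\Sh_l$ has adjoint $P_{-l}\Sh_{-l}$.
\end{lemma}

\begin{proof}
The order of $\xi$ as a pole of $P_lw$ is $\sum_\pm\min(m_\pm(\xi),m_\pm(\xi+l))$, and $P_lw$ has no
zeros. Hence the rational function $P_{-l}$ satisfies (\ref{Pl}) with $-l$ in place of $l$, and so
it is a polynomial. The sum $\sum_\xi(m_\pm(\xi)-m_\pm(\xi\pm l))$ is $l$ times the number of Gamma
factors of $w_\pm$. Together with $t^+=t+(-t)^+$, this gives the degrees.

If $\xi$ is a pole of $P_lw$, then $\xi$ and $\xi+l$ are both poles of $w_+$ or both poles of $w_-$.
So $\xi$ lies on the same side of $\Lambda$ and of $\Lambda-l$, and for $p,q\in\PP$
$$
\int_\Lambda p(x+l)q(x)P_lw\,dx=\int_{\Lambda-l}p(x+l)q(x)P_lw\,dx
=\int_\Lambda p(x)q(x-l)P_{-l}w\,dx .
$$
\end{proof}

For $r\ge0$, consider the operators
\begin{equation}\label{ansatz}
D=f_0+\sum_{l=1}^r\big(f_l(x)P_l(x)\Sh_l+f_l(x-l)P_{-l}(x)\Sh_{-l}\big),
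\end{equation}
where $f_l\in\PP$ and $\deg f_l\le\tau(r-l)-e_l$ (so $f_l=0$ if this bound is negative). We write
$\A_r(w)$ for the linear space of those which, in the notation (\ref{taylor}), satisfy
\begin{equation}\label{cond}
\deg G_j\le j,\qquad j=0,\tau,\dots,\tau(r-1).
\end{equation}

\begin{theorem}\label{suff}
We have $\dim\A_r(w)\ge r+1-N$. If $u_w$ is quasi-definite, its orthogonal polynomials are
eigenfunctions of every operator in $\A_r(w)$. In particular, they are eigenfunctions of a
non-scalar difference operator of order at most $2N+2$.
\end{theorem}

\begin{proof}
The operators (\ref{ansatz}) form a space of dimension at least
$$
\sum_{l=0}^r\big(\tau(r-l)-e_l+1\big)\ge\tau\binom{r+1}2+r+1-N.
$$
By Lemma \ref{adj} they are symmetric, and all their coefficients $h_l$ have degree at most
$\tau r$. Hence (\ref{cond}) amounts to $\sum_{i=0}^{r-1}\tau(r-i)=\tau\binom{r+1}2$ linear
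equations. This proves the bound for the dimension. For $r=N+1$ the dimension is at least $2$, so
there is a non-scalar operator.

It remains to see that (\ref{cond}) implies $\deg G_j\le j$ for all $j$. This is clear for
$j\ge\tau r$, so we only have to consider type (H) and odd $j$. In that type
$w(x+1)/w(x)=1+s/x+\cdots$ for some $s\in\CC$. Solving for the coefficients one at a time, we find a
formal series $W\in x^s(1+x^{-1}\CC[[x^{-1}]])$ such that $W(x+1)/W(x)$ has this same expansion. The
definition of $P_{-l}$ gives, for every $l\in\ZZ$,
$$
h_{-l}(x)W(x)=h_l(x-l)W(x-l)=\sum_{i\ge0}\frac{(-l)^i}{i!}(h_lW)^{(i)}(x).
$$
Multiply by $(-l)^j$ and sum over $l$. For odd $j$ we get
$$
2G_j=\sum_{i\ge1}\frac{(-1)^{j+i}}{i!}\,\frac{(G_{j+i}W)^{(i)}}{W}.
$$
If $\deg G_{j+i}\le j+i$ for all $i\ge1$, the right hand side has degree at most $j$. We conclude by
descending induction on $j$.
\end{proof}

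The next Lemma will allow us to recognize $u_w$.

\begin{lemma}\label{uniq}
Let $r\ge1$ be such that $H_\pm(x)=w_\pm(x\pm r)/w_\pm(x)$ are polynomials, and let $k,\tilde k$ be
nonzero polynomials with $k(x)/\tilde k(x+1)=w(x+1)/w(x)$. Assume that a functional $u$ satisfies,
for all $p\in\PP$,
\begin{align}
\langle u,H_+(x)p(x+r)\rangle&=\langle u,H_-(x)p(x)\rangle,\label{pr}\\
\langle u,k(x)p(x+1)\rangle&=\langle u,\tilde k(x)p(x)\rangle.\label{p1}
\end{align}
Then $u$ is a constant multiple of $u_w$.
\end{lemma}

\begin{proof}
Write $V_r(w_+,w_-)$ for the space of solutions of (\ref{pr}). Since
\begin{equation}\label{mono}
\ord_\xi H_\pm=m_\pm(\xi)-m_\pm(\xi\pm r)\ge0,
\end{equation}
$(H_+,H_-)$ is a constant multiple of $(P_r,P_{-r})$. So $u_w\in V_r(w_+,w_-)$ by Lemma \ref{adj}.
We need two properties of these spaces. They hold for every separated pair for which $H_\pm$ are
polynomials.

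(a) \emph{If $\phi\in V_r(w_+,w_-)$ and $q\phi=0$ for a polynomial $q\ne0$, then $\phi=0$.}
Indeed, $\phi$ is a finite combination of Dirac deltas and their derivatives, and (\ref{pr}) gives
$\supp(H_-\phi)=\supp(H_+\phi)+r$. Suppose that $\xi\in\supp\phi$, and let $\xi_\pm$ be the point of
$\supp\phi\cap(\xi\pm r\NN)$ farthest from $\xi$. Then $\xi_\pm\notin\supp(H_\pm\phi)$, and so
$H_\pm(\xi_\pm)=0$. By (\ref{mono}), $m_\pm(\xi)\ge m_\pm(\xi_\pm)>0$ for both signs. This is
impossible for a separated pair.

(b) \emph{Let $\phi\in V_r(w_+,w_-)$. The functional $p\mapsto\langle\phi,p(x-1)\rangle$ belongs to
$V_r(w_+(x+1),w_-(x+1))$. If $q_\pm$ are polynomials and $V_r(q_+w_+,q_-w_-)$ is defined, then this
space contains $q_+q_-\phi$.} To see this, apply (\ref{pr}) to $p(x-1)$ and to
$q_+(x)q_-(x-r)p(x)$, respectively.

Now take a large integer $M$, and let $(v_+,v_-)$ be the pair obtained by replacing each
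$\Gamma_{F_i}(c_i\pm x)$ by $\Gamma(c_i+M\pm x)$. Then $v_\pm=q_\pm w_\pm$ for some polynomials
$q_\pm$, and $b_\pm(x)=v_\pm(x\pm1)/v_\pm(x)$ are polynomials. Put $q=q_+q_-$ and define
$$
\langle\eta,p\rangle=\langle qu,\ b_+(x)p(x)-b_-(x)p(x-1)\rangle .
$$
By (b), $b_+qu\in V_r(v_+(x+1),v_-(x))$ and $b_-qu\in V_r(v_+(x),v_-(x-1))$, and hence
$\eta\in V_r(v_+(x+1),v_-(x))$. On the other hand, (\ref{p1}) gives
$$
\langle k\eta,p\rangle=\big\langle u,\big[\tilde k(x)q(x-1)b_+(x-1)-q(x)b_-(x)k(x-1)\big]p(x-1)
\big\rangle .
$$
The bracket vanishes, because
$$
\frac{q(x)b_+(x)}{q(x+1)b_-(x+1)}=\frac{w(x+1)}{w(x)}=\frac{k(x)}{\tilde k(x+1)}.
$$
So $\eta=0$ by (a). That is, $qu\in V_1(v_+,v_-)$.

For $j\ge0$, the polynomial $b_+(x)x^j-b_-(x)(x-1)^j$ has degree exactly $j+1$: according to the
type, its leading coefficient is $1$, $1-a$ or $j+4M+\sum_ic_i$. Therefore
$\dim V_1(v_+,v_-)\le1$. This space contains $qu_w=u_v$, which is not zero by (\ref{mass}). Thus
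$q(u-Ku_w)=0$ for a constant $K$, and (a) gives $u=Ku_w$.
\end{proof}

\section{Classification of the Krall discrete functionals}\label{sect4}
Throughout this Section $u$ is quasi-definite, and its monic orthogonal polynomials $p_n$ are
eigenfunctions of a non-scalar operator $D$ of the form (\ref{op}). We write $D_l=h_l\Sh_l$. Since
$D$ does not raise degrees and is not scalar, it has a nonzero shift. The three term recurrence
relation is
$$
xp_n=p_{n+1}+B(n)p_n+C(n)p_{n-1},\qquad
C(n)=\frac{\langle u,p_n^2\rangle}{\langle u,p_{n-1}^2\rangle}\ne0 .
$$

\begin{lemma}\label{rat}
We have $Dp_n=\lambda(n)p_n$ for a nonconstant polynomial $\lambda$. For large $n$, $B(n)$ and
$C(n)$ are rational functions of $n$.
\end{lemma}

\begin{proof}
The polynomials $G_j$ in (\ref{taylor}) have bounded degree, and $\deg G_j\le j$. Hence
$Dx^n=\sum_{i\ge0}\lambda_i(n)x^{n-i}$, where each $\lambda_i$ is a polynomial. The eigenvalue is
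$\lambda=\lambda_0$, which is not constant because $D$ is not scalar. If
$p_n=x^n+\alpha_1(n)x^{n-1}+\alpha_2(n)x^{n-2}+\cdots$, then
\begin{equation}\label{al}
\begin{aligned}
(\lambda(n)-\lambda(n-1))\alpha_1(n)&=\lambda_1(n),\\
(\lambda(n)-\lambda(n-2))\alpha_2(n)&=\lambda_2(n)+\alpha_1(n)\lambda_1(n-1).
\end{aligned}
\end{equation}
Finally, $B(n)=\alpha_1(n)-\alpha_1(n+1)$ and $C(n)=\alpha_2(n)-\alpha_2(n+1)-B(n)\alpha_1(n)$.
\end{proof}

From now on $B$ and $C$ stand for these rational functions. We multiply $D$ by a constant so that
$\lambda$ is monic, and put $d=\deg\lambda$.

\subsection{Ladder operators and their symbols}
Let $\Rr$ be the algebra of finite sums $L=\sum_j\ell_j(n)T^j$, with $j\in\ZZ$, $\ell_j\in\CC(n)$
and $T\ell(n)=\ell(n+1)T$. An operator $Y$ on $\PP$ is \emph{represented} by $\widehat Y=L$ if
$Yp_n=\sum_j\ell_j(n)p_{n+j}$ for all large $n$. The representative is unique, and
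$\widehat{YY'}=\widehat{Y'}\widehat Y$. We have
$$
\widehat D=\lambda(n),\qquad \widehat x=J:=T+B(n)+C(n)T^{-1}.
$$
A \emph{ladder operator} is a nonzero operator $Y=h\Sh_l$, $h\in\PP$, which has a representative.
Since $[Y,x]=lY$, it satisfies
\begin{equation}\label{lad}
[J,\widehat Y]=l\widehat Y .
\end{equation}

Write $\ad Y=[Y,x]$. By Lagrange interpolation, there is a polynomial $\varphi_l$ with
$\varphi_l(l)=1$ which vanishes at all the other shifts of $D$ and opposites of shifts of $D$. Then
$D_l=\varphi_l(\ad)D$, and so each nonzero $D_l$ is a ladder operator. From $D^*=D$ and
$(\ad Y)^*=-\ad Y^*$ we also get
$$
D_l^*=\varphi_l(-\ad)D=D_{-l}.
$$
In particular, the set of shifts of $D$ is symmetric.

For a ladder operator $Y=h\Sh_l$, the term of $\widehat Y$ with the highest power of $T$ is
$\lc(h)T^{\deg h}$. If moreover $Y^*=\tilde h\Sh_{-l}$ and $s=\deg\tilde h$, then the identity
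$\langle u,p_jYp_n\rangle=\langle u,p_nY^*p_j\rangle$ shows that the term with the lowest power is
\begin{equation}\label{low}
\lc(\tilde h)\,C(n)C(n-1)\cdots C(n-s+1)\,T^{-s}.
\end{equation}

Put $\kappa=\max(\deg B,\frac12\deg C)$. The weight of $L\ne0$ is
$\wt L=\max_j(\deg\ell_j+\kappa j)$. Expand the $\ell_j$ at infinity and keep the monomials $n^iT^j$
with $i+\kappa j=\wt L$. This gives the \emph{symbol} $\sigma(L)$, a Laurent polynomial in the
commuting variables $n,T$. Since
$$
[fT^i,gT^j]=\big(f(n)g(n+i)-g(n)f(n+j)\big)T^{i+j},
$$
we have $\wt[J,L]\le\wt L+\kappa-1$, and the part of $[J,L]$ of that weight is
$\partial_E\sigma(L)$. Here
$$
E=\sigma(J)=T+\beta n^\kappa+\gamma n^{2\kappa}T^{-1},\qquad
\partial_E=T\Big(\frac{\partial E}{\partial T}\frac{\partial}{\partial n}
-\frac{\partial E}{\partial n}\frac{\partial}{\partial T}\Big),
$$
where $(\beta,\gamma)\ne(0,0)$, and $\beta=0$ if $\kappa\notin\ZZ$. Notice that $\partial_EE=0$.

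\begin{lemma}\label{symb}
We have $\kappa=1$, and the roots $z_+,z_-$ of $z^2+\beta z+\gamma$ are distinct. Put
$\omega=z_+-z_-$ and $Z=(T-z_-n)/(T-z_+n)$. Every ladder operator $Y=h\Sh_l$ satisfies
$l/\omega\in\ZZ$ and, with $s=\deg h$,
\begin{equation}\label{sig}
\sigma(\widehat Y)=\lc(h)E^sZ^{l/\omega}
=\lc(h)\,T^{-s}(T-z_+n)^{s-l/\omega}(T-z_-n)^{s+l/\omega}.
\end{equation}
\end{lemma}

\begin{proof}
If $\kappa<1$, commutation with $J$ lowers weights. This contradicts (\ref{lad}) for $l\ne0$.

Suppose that $\kappa>1$. A nonzero polynomial in $\ad$, of degree $M$ say, annihilates $D$. Taking
representatives and keeping the part of weight $d+M(\kappa-1)$, we get $\partial_E^Mn^d=0$. Now
$$
(\partial_En)^2=(T-\gamma n^{2\kappa}T^{-1})^2
=Q:=(\beta^2-4\gamma)n^{2\kappa}-2\beta En^\kappa+E^2 .
$$
Regard $E$ and $n$ as independent variables, with primes denoting derivatives in $n$. Then
$\partial_E^2f=Qf''+\frac12Q'f'$ for $f\in\CC[E,n]$. The degree $q$ of $Q$ in $n$ is $2\kappa$,
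unless $\beta^2=4\gamma$. In that case $\beta\ne0$ and $q=\kappa$ is an integer. So $q\ge2$ in both
cases. If $f$ has degree $j\ge1$ in $n$, then $\partial_E^2f$ has degree $j+q-2\ge j$, because
$j(j-1+q/2)\ne0$. Hence no power of $\partial_E$ annihilates $n^d$, a contradiction.

Thus $\kappa=1$. With $y=n/T$, a direct computation gives
$$
E=T(1-z_+y)(1-z_-y),\qquad\partial_Ey=(1-z_+y)(1-z_-y).
$$
The symbol of an element $L$ of weight $s$ is $E^s\phi(y)$ with $\phi$ rational, and the equation
$\partial_E\sigma(L)=l\sigma(L)$ reads
\begin{equation}\label{ode}
\frac{\phi'(y)}{\phi(y)}=\frac{l}{(1-z_+y)(1-z_-y)} .
\end{equation}
By (\ref{lad}), this holds for $L=\widehat Y$. If $z_+=z_-$, this root is not zero, and for $l\ne0$
the logarithmic derivative (\ref{ode}) would have a double pole. So $\omega\ne0$, and
$\phi=KZ^{l/\omega}$ for a constant $K\ne0$. Since $Z$ is a M\"obius function of $y$, $l/\omega$ is
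an integer. Finally, the term of $KE^sZ^{l/\omega}$ with the highest power of $T$ is $KT^s$, whence
$s\le\deg h$. As $\widehat Y$ contains the term $\lc(h)T^{\deg h}$, we get $s=\deg h$ and
$K=\lc(h)$.
\end{proof}

We label the roots so that $|z_+|\le|z_-|$. Then $z_-\ne0$.

\begin{lemma}\label{norm}
After a dilation of the variable $x$, the shifts of $D$ generate $\ZZ$ and $\omega=1/\tau$ with
$\tau\in\{1,2\}$. The largest shift is $r=d/\tau$, we have $\deg h_l\le\deg h_{-r}=\tau r$ for all
$l$, and one of the following cases holds:
\begin{itemize}
\item[\rm(C)] $\tau=1$, $z_+=0$ and $\deg h_r=0$;
\item[\rm(M)] $\tau=1$, $z_+\ne0$ and $\deg h_r=r$;
\item[\rm(H)] $\tau=2$, $z_\pm=\pm1/4$ and $\deg h_r=2r$.
\end{itemize}
Moreover, $u$ satisfies (\ref{p1}) for some nonzero polynomials $k,\tilde k$. The function
$R(x)=k(x)/\tilde k(x+1)$ satisfies
\begin{equation}\label{prodR}
R(x)R(x+1)\cdots R(x+r-1)=\frac{h_r(x)}{h_{-r}(x+r)} .
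\end{equation}
As $x\to\infty$, we have $R\sim a/x$ for some $a\ne0$ in case {\rm(C)}, $R\to a:=z_+/z_-$ in case
{\rm(M)}, and $R\to1$ in case {\rm(H)}.
\end{lemma}

\begin{proof}
Distinct powers of $Z$ are linearly independent. So the symbols (\ref{sig}) cannot cancel in
$\lambda(n)=\sum_l\widehat D_l$, and $\max_l\deg h_l=d$. If $h_{l,d}$ is the coefficient of $x^d$ in
$h_l$, we get
\begin{equation}\label{top}
\sum_lh_{l,d}Z^{l/\omega}=\Big(\frac nE\Big)^d=\omega^{-2d}\big(z_+Z+\beta+z_-Z^{-1}\big)^d .
\end{equation}
Hence the integers $l/\omega$ include $-d$. They also include $1-d$ if $\beta\ne0$, and $2-d$ if
$\beta=0$. Therefore they generate $\tau\ZZ$, where $\tau\in\{1,2\}$ divides $d$, and $\tau=2$ only
if $\beta=0$. Replacing $p_n(x)$ by $t^{-n}p_n(tx)$ divides the shifts and $z_\pm$ by $t$, and we
take $t=\tau\omega$.

Put $r=d/\tau$. Since (\ref{sig}) is a Laurent polynomial and $z_-\ne0$, every shift satisfies
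$\deg h_l+\tau l\ge0$. So $l\ge-r$, and $l\le r$ by symmetry. By (\ref{top}), $\deg h_{-r}=d$, and
$\deg h_r=d$ if $z_+\ne0$. If $z_+=0$, then $\tau=1$ and $\gamma=0$, so $\deg C\le1$. In that case
the coefficient of $T^{-r}$ in $\widehat D_r$ has degree $\deg h_r+r$ by (\ref{sig}), and degree at
most $r$ by (\ref{low}). Hence $\deg h_r=0$.

The shifts form a symmetric set which generates $\ZZ$. So some product of nonzero operators $D_l$ is
a ladder operator $X=k\Sh_1$, and its adjoint has the form $X^*=\tilde k\Sh_{-1}$. This gives
(\ref{p1}). Taking adjoints in the identity $h_rX^r=k(x)k(x+1)\cdots k(x+r-1)D_r$, we get
(\ref{prodR}). In case (C) it follows that $\deg R=-1$. In the other two cases
$\deg k=\deg\tilde k=s$, say. We compute the coefficient of $n^{2s}T^{-s}$ in $\sigma(\widehat X)$
from (\ref{sig}) and from (\ref{low}), and obtain
$\lc(k)\gamma^s(z_-/z_+)^\tau=\lc(\tilde k)\gamma^s$. That is, $R\to(z_+/z_-)^\tau$.
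\end{proof}

We keep this normalization up to Theorem \ref{main}.

\subsection{Formal solutions of the recurrence relation}
Fix a sign $\eps$ with $z_\eps\ne0$, and a constant $\theta$ to be chosen below. Consider the space
$\CC[x]((n^{-1}))$ of formal series $f=\sum_{j\le j_0}f_j(x)n^j$ with polynomial coefficients. We
let $\CC(n)$ act on it by multiplication, and define
$$
Tf=z_\eps n\,(1+1/n)^{\eps\tau x+\theta}f(n+1,x),\qquad Sf=n^{\eps\tau}f(n,x+1).
$$
These are the shifts in $n$ and in $x$ of the expression
$\Gamma(n)z_\eps^nn^{\eps\tau x+\theta}f$. We obtain a $\CC[x]$-linear action of $\Rr$ which
commutes with $S$, and $Sx=(x+1)S$.

Write $B=\beta n+\beta_0+\cdots$, $C=\gamma n^2+\gamma_1n+\cdots$ and $s=\eps\tau x+\theta+j$. Then
$Tn^j=z_\eps n^{j+1}(1+1/n)^s$ and $T^{-1}n^j=z_\eps^{-1}n^{j-1}(1-1/n)^{s-1}$. The terms in
$n^{j+1}$ cancel in $Jn^j$, and
$$
(J-x)n^j=\big[(z_\eps-z_{-\eps})s-x+\beta_0+\gamma_1/z_\eps+z_{-\eps}\big]n^j+O(n^{j-1}).
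$$
Since $z_\eps-z_{-\eps}=\eps/\tau$, we can choose $\theta$ so that the bracket equals $\eps j/\tau$.
It follows that there is a unique series $\psi_\eps=1+O(1/n)$ with $J\psi_\eps=x\psi_\eps$, and that
the kernel of $J-x$ is $\CC[x]\psi_\eps$.

If $Y=h\Sh_l$ is a ladder operator with $l\in\ZZ$, then $S^{-l}\widehat Y\psi_\eps$ lies in this
kernel by (\ref{lad}). Hence
\begin{equation}\label{gY}
\widehat Y\psi_\eps=g_Y(x)\,S^l\psi_\eps,\qquad g_Y\in\PP .
\end{equation}
Since $S^l\psi_\eps=n^{\eps\tau l}(1+O(1/n))$, comparing the coefficients of $n^{\tau r}$ in
$\lambda(n)\psi_\eps=\sum_l\widehat D_l\psi_\eps$ gives
\begin{equation}\label{ext}
\widehat D_{\eps r}\psi_\eps=S^{\eps r}\psi_\eps .
\end{equation}

\begin{lemma}\label{poles}
There is a pair $(w_+,w_-)$, whose type is the case given by Lemma \ref{norm}, such that
\begin{equation}\label{hw}
R(x)=\frac{w(x+1)}{w(x)},\qquad h_{\pm r}(x)=K\,\frac{w_\pm(x\pm r)}{w_\pm(x)}
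\end{equation}
for a constant $K\ne0$. Moreover, for every shift $l$, every $\xi\in\CC$ and both signs,
\begin{equation}\label{div}
\ord_\xi h_l\ge m_\pm(\xi)-m_\pm(\xi+l).
\end{equation}
\end{lemma}

\begin{proof}
Fix $\eps$ with $z_\eps\ne0$. For two ladder operators $Y=h\Sh_l$ and $Y_1=\bar h\Sh_l$ we have
$\bar hY=hY_1$, and so $\bar hg_Y=hg_{Y_1}$. Thus the rational function $\chi_l=g_Y/h$ depends only
on $l$. It is defined for every $l\in\ZZ$, and $\chi_0=1$. Applying (\ref{gY}) to a product, and
using (\ref{ext}), we get
\begin{equation}\label{coc}
\chi_{l+l'}(x)=\chi_l(x)\chi_{l'}(x+l),\qquad\chi_{\eps r}=1/h_{\eps r}.
\end{equation}
In particular no $\chi_l$ is zero. We define
$$
m(\xi)=-\sum_{j\ge0}\ord_{\xi+\eps j}\chi_\eps=\sum_{j\ge0}\ord_{\xi+\eps jr}h_{\eps r}.
$$
Both sums are finite, and they agree by (\ref{coc}), grouping the terms of the first one in blocks
of length $r$. The first expression and (\ref{coc}) give
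$$
\ord_\xi\chi_l=m(\xi+l)-m(\xi),\qquad l\in\ZZ .
$$
Since $h_l\chi_l$ is a polynomial, $m$ satisfies (\ref{div}). Taking $l=\eps r$, we also get
\begin{equation}\label{mon2}
m(\xi)-m(\xi+\eps r)=\ord_\xi h_{\eps r}\ge0 .
\end{equation}

Consider a coset $\xi+\ZZ$. On it $m\ge0$, and $m(\xi+\eps j)=0$ for large $j$. Since $\chi_1$ has
finitely many zeros and poles, $m(\xi-\eps j)$ equals a constant $M_\xi$ for large $j$. By
(\ref{mon2}), $m\le M_\xi$ on the whole coset. Also by (\ref{mon2}), $h_{\eps r}$ has exactly
$rM_\xi$ zeros in the coset. As $\deg h_{\eps r}=\tau r$, the sum of $M_\xi$ over all the cosets is
$\tau$.

Therefore $m$ is the sum of the indicator functions of the $\tau$ sets
$$
\{\zeta\in\xi+\ZZ:\ m(\zeta)\ge i\},\qquad \xi\in\CC/\ZZ,\quad 1\le i\le M_\xi .
$$
For large $j$, such a set contains $\xi-\eps j$ and does not contain $\xi+\eps j$. So it is the set
of poles of $\Gamma_F(c+\eps x)$, for some $c\in\CC$ and some finite set $F$ of positive integers.
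We take these $\tau$ functions as the Gamma factors of $w_\eps$, so that $m_\eps=m$. In case (C) we
put $m_+=0$, for which (\ref{div}) and (\ref{mon2}) are trivial. With the number $a$ of Lemma
\ref{norm}, this defines a pair.

By (\ref{mon2}), $h_{\pm r}=K_\pm w_\pm(x\pm r)/w_\pm(x)$ for some constants $K_\pm\ne0$. Put
$\varphi(x)=R(x)w(x)/w(x+1)$. Then (\ref{prodR}) becomes
$\varphi(x)\cdots\varphi(x+r-1)=K_+/K_-$. So the rational function $\varphi$ has period $r$, and
hence it is constant. By (\ref{asym}) and Lemma \ref{norm}, $\varphi=1$. Thus $K_+=K_-$.
\end{proof}

\begin{lemma}\label{sep}
The pair in Lemma \ref{poles} is separated.
\end{lemma}

\begin{proof}
There is nothing to prove in case (C), so let $\gamma=z_+z_-\ne0$. Suppose that $\xi$ is a pole of
both $w_+$ and $w_-$. Let $I$ be the left ideal of the elements of $\Rr$ which annihilate the
sequence $p_n(\xi)$ for large $n$. It contains $J-\xi$. It is proper, because consecutive orthogonal
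polynomials have no common zero. For large $j$, the coefficient of
$$
D_{\pm r}^j=\prod_{i=0}^{j-1}h_{\pm r}(x\pm ir)\,\Sh_{\pm jr}
$$
vanishes at $\xi$ to order $m_\pm(\xi)>0$. So $L_\pm=\widehat D_{\pm r}^{\,j}$ belong to $I$. Now
put $x=\xi$ in the two formal actions of $\Rr$, and write $\psi_\pm^\xi\in\CC((n^{-1}))$ for the
resulting solutions. By (\ref{ext}),
\begin{equation}\label{nz}
(J-\xi)\psi_\pm^\xi=0,\qquad L_\pm\psi_\pm^\xi=n^{\tau jr}(1+O(1/n))\ne0 .
\end{equation}

Every element of $\Rr$ is congruent modulo $\Rr(J-\xi)$ to one of the form $\ell_0(n)+\ell_1(n)T$.
For $L_+$ this remainder belongs to $I$, and it is not zero by (\ref{nz}). Since $I$ contains no
invertible element, $\ell_0\ell_1\ne0$. Hence $I$ contains $T-t(n)$ for a rational function $t\ne0$.
The left ideal $\Rr(T-t)$ has codimension one over $\CC(n)$, so it equals $I$. From $J-\xi\in I$ we
get
\begin{equation}\label{ric}
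t(n)+B(n)+\frac{C(n)}{t(n-1)}=\xi .
\end{equation}
Since $\deg B\le1$ and $\deg C=2$, this forces $t=z_\eps n+O(1)$ for some sign $\eps$.

The series $\tilde t=(T\psi_\eps^\xi)/\psi_\eps^\xi=z_\eps n+O(1)$ also solves (\ref{ric}). If
$t-\tilde t$ had a leading term $Kn^i$ with $K\ne0$, then subtracting the two equations would give
$K(1-\gamma/z_\eps^2)=0$. This is false, because $z_+\ne z_-$. So $t=\tilde t$, and $I$ annihilates
$\psi_\eps^\xi$. Since $L_\eps\in I$, this contradicts (\ref{nz}).
\end{proof}

\subsection{The classification}
\begin{theorem}\label{main}
For a quasi-definite functional $u$, the following conditions are equivalent.
\begin{enumerate}
\item The orthogonal polynomials of $u$ are eigenfunctions of a non-scalar operator $D$ of the form
(\ref{op}).
\item After an affine change of variable, $u$ is a constant multiple of the functional $u_w$
(\ref{uw}) of a separated pair of type {\rm(C)}, {\rm(M)} or {\rm(H)}.
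\end{enumerate}
More precisely, for each such $D$ the change of variable can be taken to be a dilation after which
the shifts of $D$ generate $\ZZ$ and $D\in\A_r(w)$, where $r$ is the largest shift. The eigenvalue
is then a polynomial in $n$ of degree $\tau r$, and the coefficients $h_{\pm r}$ are given by
(\ref{hw}).
\end{theorem}

\begin{proof}
Theorem \ref{suff} shows that (2) implies (1).

Assume (1), and apply the dilation of Lemma \ref{norm}. Lemmas \ref{poles} and \ref{sep} provide a
separated pair. Since $D_r^*=D_{-r}$, the second identity in (\ref{hw}) gives (\ref{pr}). Lemma
\ref{norm} gives (\ref{p1}), and by the first identity in (\ref{hw}) the polynomials $k,\tilde k$
are as required in Lemma \ref{uniq}. Hence $u$ is a multiple of $u_w$.

At each point at most one of $m_+,m_-$ is not zero. So (\ref{Pl}) and (\ref{div}) show that
$h_l=f_lP_l$ with $f_l\in\PP$, for $l\ge1$. Lemma \ref{adj} and $D_l^*=D_{-l}$ then give
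$h_{-l}=f_l(x-l)P_{-l}$. Since all the coefficients of $D$ have degree at most $\tau r$, the
operator has the form (\ref{ansatz}). It satisfies (\ref{cond}) because it does not raise degrees.
\end{proof}

\begin{remark}
Theorem \ref{main} reduces the search for the operators of a given order to the linear system
(\ref{cond}). We do not obtain a closed formula for the least order, which can be smaller than
$2N+2$ for special parameters (compare \cite{DdI3}). As a function of $N$, however, the bound $2N+2$
cannot be improved. The following example is a special case of those studied in \cite{dual}.

Let $\mathsf c_n$ be the monic Charlier polynomials with a transcendental parameter $a$, and take
$F_1=\{N\}$ in (\ref{kc}). By duality, $\mathsf c_n(N)=(-a)^{n-N}\mathsf c_N(n)\ne0$. Christoffel's
formula then shows that the measure is quasi-definite, and that
$\alpha_1(n)-a\,\mathsf c_N(n+1)/\mathsf c_N(n)$ is a quadratic polynomial. So $\beta\ne0$ and
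$\tau=1$. The polynomials $\mathsf c_N(n+1)$ and $\mathsf c_N(n)$ are coprime, since their
difference is $N\mathsf c_{N-1}(n)$. By (\ref{al}), $\mathsf c_N(n)$ divides
$\lambda(n)-\lambda(n-1)$. Hence $r=\deg\lambda\ge N+1$.
\end{remark}

\section{Positive Krall discrete measures}\label{sect5}
In this Section, a \emph{Krall discrete measure} is a positive measure on $\RR$, with infinite
support and finite moments, whose orthogonal polynomials are eigenfunctions of a non-scalar operator
(\ref{op}) with real shifts. We do not assume that the measure is discrete.

\begin{theorem}\label{pos}
Up to a positive factor and a real affine change of variable, the Krall discrete measures are
exactly the positive measures among the following:
\begin{enumerate}
\item (\ref{kc}) with $a>0$;
\item (\ref{km}) with $0<a<1$ and $c\in\RR\setminus\{0,-1,-2,\dots\}$;
\item (\ref{kl}) with $0<a<1$ and $c\in\{-1,-2,\dots\}$ satisfying (\ref{cover}).
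\end{enumerate}
\end{theorem}

\begin{proof}
By (\ref{res}) and Theorem \ref{suff}, these are Krall discrete measures.

Conversely, let $\mu$ be a Krall discrete measure. Since the shifts are real, Lemma \ref{symb} shows
that $\omega$ is real. So the dilation in Lemma \ref{norm} is real. After it we still have $C(n)>0$,
and hence $\gamma\ge0$. This excludes case (H), where $\gamma=-1/16$. Since $\beta$ and $\omega$ are
real, so are $z_\pm$. In case (M) we get $a=\gamma/z_-^2>0$, that is, $0<a<1$. By Theorem
\ref{main}, $\mu$ has the same moments as a multiple $\sum_jM_j\delta_{c_1+j}$ of (\ref{res}).

The $M_j$ decay at least geometrically. Summing the even moments, we get
$\int\cosh(tx)\,d\mu<\infty$ for small real $t$. Hence both sides of
$$
\int e^{itx}\,d\mu(x)=e^{itc_1}\sum_jM_je^{itj}
$$
are analytic in a strip around the real axis. They have the same Taylor series at $0$, so they are
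equal. On $\RR$ the left hand side is bounded, while the sum is periodic and not identically zero.
Therefore $c_1$ is real. By uniqueness of the Fourier transform, $\mu=\sum_jM_j\delta_{c_1+j}$, and
we translate to $c_1=0$.

Finally, $M_{j+1}/M_j$ is positive for large $j$. In case (C) it is asymptotic to $a/j$, so $a>0$.
In case (M) it equals $a\big(1+(c-1+|F_1|+|F_2|)/j+O(j^{-2})\big)$, so $c$ is real. The discussion
after (\ref{res}) completes the proof.
\end{proof}

Write $\rho_a$ and $\rho_{a,c}$ for the Charlier and Meixner measures, that is, (\ref{kc}) and
(\ref{km}) with empty sets. Our first consequence is the analogue, for positive measures, of Krall's
theorem \cite{Kr}.

\begin{corollary}
Up to a positive factor and a real affine change of variable, the Krall discrete measures which
admit an operator with integer shifts and order at most four are $\rho_a$ with $a>0$ and, for
$0<a<1$,
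$$
\rho_{a,c}\quad(c>0),\qquad(x+c+1)\rho_{a,c}\quad(c>0),\qquad(x-1)\rho_{a,c}\quad(-1<c<0).
$$
\end{corollary}

\begin{proof}
These measures have $N\le1$, so Theorem \ref{suff} applies.

Conversely, after the dilation of Theorem \ref{main} we have $D\in\A_r(w)$ with $r\le2$, and the
type is (C) or (M). Since the shifts generate $\ZZ$, we have $f_1\ne0$ and $f_r\ne0$ in
(\ref{ansatz}). So either $e_1=0$, or $e_1=1$ and $e_2=0$. Now $e_1$ is the total number of maximal
blocks of consecutive integers in the sets $F_i$, and a single block $F$ has $e_2(F)=0$ only if
$F=\{1\}$. Hence all the sets are empty, except perhaps one which equals $\{1\}$. This rules out
(\ref{cover}), which requires $|F_1|+|F_2|\ge2$. Checking the signs of the masses in (\ref{kc}) and
(\ref{km}) leaves the stated list.
\end{proof}

Dur\'an \cite{du} showed that, when $c$ is a positive integer, removing finitely many mass points
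from $\rho_{a,c}$ gives a Krall discrete measure. In contrast, adding a mass at $0$ had led to
difference equations of infinite order \cite{BH}. We can now decide the case of an arbitrary finite
modification.

\begin{corollary}
Let $0<a<1$ and $c>0$, and let $\mu\ne\rho_{a,c}$ be a positive measure such that $\mu-\rho_{a,c}$
has finite support. Then $\mu$ is a Krall discrete measure if and only if $c$ is an integer and
$$
\mu=\sum_{x\in X}(x+1)(x+2)\cdots(x+c-1)\,a^x\delta_x
$$
for a set $X\subset\ZZ$ which differs from $\NN$ in finitely many points.
\end{corollary}

\begin{proof}
Let $\mu$ be a Krall discrete measure. Comparing supports, we see that the change of variable in
Theorem \ref{pos} is an integer translation. The limit of the quotient of consecutive masses shows
that the type is (M), with the same $a$. So $\mu=\sum_{x\in X}\Phi(x)a^x\delta_x$, where
$c_1\in\ZZ$, $X=c_1+(\NN\setminus F_1)$ and
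$$
\Phi(x)=K\prod_{f\in F_1}(x-c_1-f)\,\frac{\Gamma_{F_2}(x+c_2)}{\Gamma(x-c_1+1)} .
$$
The function $\Psi(x)=\Phi(x)\Gamma(x+1)/\Gamma(x+c)$ equals $1$ at the large integers. Since
$\Psi(x+1)/\Psi(x)$ is rational, $\Psi$ has period $1$. It is also asymptotic to a multiple of a
power of $x$ as $x\to+\infty$. Hence $\Psi=1$. If $c$ is an integer, this is the stated form.
Otherwise $\Phi$ has non-integer poles, so $c_2\notin\ZZ$, and the integer zeros of $\Phi$ form the
set $\ZZ\setminus X$. Then $X=\NN$ and $\mu=\rho_{a,c}$, which was excluded.

Conversely, we may assume that $X$ does not meet $X_0=\{-1,\dots,1-c\}$. Take the separated pair of
type (M) in which the poles of $w_-$ form the set $X$ and those of $w_+$ form the set
$\ZZ\setminus(X\cup X_0)$. Its function $\Phi$ is rational, with simple zeros at $X_0$ and no other
zeros or poles. By (\ref{res}), $\mu$ is a multiple of $u_w$, and Theorem \ref{suff} applies.
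\end{proof}

\section{Differential-difference operators}\label{sect6}
One could also look for eigenoperators which combine shifts and derivatives. The next Theorem shows
that every such eigenoperator is either a differential operator, the case classified in \cite{CS},
or a difference operator, the case classified in Theorem \ref{main}.

\begin{theorem}
Assume that the orthogonal polynomials of a quasi-definite functional are eigenfunctions of a finite
sum $D=\sum_lD_l$, where
$$
D_l=\sum_{j=0}^{j_l}h_{l,j}(x)\frac{d^j}{dx^j}\Sh_l,\qquad h_{l,j}\in\PP .
$$
If $D_l\ne0$ for some $l\ne0$, then $h_{l,j}=0$ for all $l$ and all $j\ge1$.
\end{theorem}

\begin{proof}
The operator $D$ has an expansion in powers of $d/dx$ whose coefficients have bounded degree, so
Lemma \ref{rat} holds with the same proof. The map $\ad-l$ sends $h\frac{d^j}{dx^j}\Sh_l$ to
$jh\frac{d^{j-1}}{dx^{j-1}}\Sh_l$. Hence a nonzero polynomial in $\ad$ annihilates $D$, and each
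$(\ad-l)^iD_l$ is obtained by applying a polynomial in $\ad$ to $D$. These operators are therefore
represented in $\Rr$. In particular, there is a ladder operator with nonzero shift. Nothing else was
used in the proof of Lemma \ref{symb}, which thus remains valid.

Suppose that some $D_l$ contains a derivative. Then there is a represented operator
$Y=(h\frac d{dx}+g)\Sh_l$ with $h\ne0$. The operator $Y_0=(\ad-l)Y=h\Sh_l$ is a ladder operator, and
$$
[J,\widehat Y]-l\widehat Y=\widehat Y_0 .
$$
So $s=\wt\widehat Y\ge\deg h$. If $s>\deg h$, then
$\partial_E\sigma(\widehat Y)=l\sigma(\widehat Y)$, and by (\ref{ode}) $\sigma(\widehat Y)$ is a
multiple of $E^sZ^{l/\omega}$. Subtracting from $Y$ a multiple of $x^{s-\deg h}Y_0$ lowers $s$ and
preserves the displayed identity. We may therefore assume that $s=\deg h$. Then
$\phi=\sigma(\widehat Y)/\sigma(\widehat Y_0)$ is a rational function of $y=n/T$ with
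$\partial_E\phi=1$, that is,
$$
\phi'(y)=\frac1{(1-z_+y)(1-z_-y)} .
$$
The right hand side has a simple pole at $y=1/z_-$, which is impossible for the derivative of a
rational function.
\end{proof}

\bigskip
\noindent\textit{Mathematics Subject Classification: 42C05, 33C45, 39A70}

\noindent\textit{Key words and phrases}: Krall discrete polynomials. Difference operators.
Bispectral problem. Mellin-Barnes integrals.

\begin{thebibliography}{99}
\bibitem{As} R.~Askey, Continuous Hahn polynomials, J. Phys. A 18 (1985), L1017--L1019.

\bibitem{BH} H.~Bavinck and H.~van Haeringen, Difference equations for generalized Meixner
polynomials, J. Math. Anal. Appl. 184 (1994), 453--463.

\bibitem{BGR} C.~Brezinski, L.~Gori and A.~Ronveaux (eds.), \emph{Orthogonal polynomials and their
applications}, IMACS Ann. Comput. Appl. Math. 9, Baltzer, Basel, 1991.

\bibitem{CS} K.~Castillo and B.~Shapiro, The solution of the Bochner--Krall problem,
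arXiv:2611.11742.

\bibitem{CSL} R.~S.~Costas-Santos and J.~F.~S\'anchez-Lara, Extensions of discrete classical
orthogonal polynomials beyond the orthogonality, arXiv:0710.4930.

\bibitem{DG} J.~J.~Duistermaat and F.~A.~Gr\"unbaum, Differential equations in the spectral
parameter, Comm. Math. Phys. 103 (1986), 177--240.

\bibitem{du0} A.~J.~Dur\'an, Orthogonal polynomials satisfying higher-order difference equations,
Constr. Approx. 36 (2012), 459--486.

\bibitem{du1} A.~J.~Dur\'an, Using $\mathcal D$-operators to construct orthogonal polynomials
satisfying higher order difference or differential equations, J. Approx. Theory 174 (2013), 10--53.

\bibitem{dual} A.~J.~Dur\'an, The algebras of difference operators associated to Krall-Charlier
orthogonal polynomials, J. Approx. Theory 234 (2018), 64--81.

\bibitem{du} A.~J.~Dur\'an, New examples of Krall-Meixner and Krall-Hahn polynomials, with
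applications to the construction of exceptional Meixner and Laguerre polynomials, arXiv:2104.01349.

\bibitem{DdI} A.~J.~Dur\'an and M.~D.~de la Iglesia, Constructing bispectral orthogonal polynomials
from the classical discrete families of Charlier, Meixner and Krawtchouk, Constr. Approx. 41 (2015),
49--91.

\bibitem{DdI2} A.~J.~Dur\'an and M.~D.~de la Iglesia, Constructing Krall-Hahn orthogonal
polynomials, J. Math. Anal. Appl. 424 (2015), 361--384.

\bibitem{DdI3} A.~J.~Dur\'an and M.~D.~de la Iglesia, On difference operators for symmetric
Krall-Hahn polynomials, arXiv:1801.04625.

\bibitem{Kr} H.~L.~Krall, \emph{On orthogonal polynomials satisfying a certain fourth order
differential equation}, The Pennsylvania State College Studies 6, 1940.

\bibitem{La} O.~E.~Lancaster, Orthogonal polynomials defined by difference equations, Amer. J. Math.
63 (1941), 185--207.

\bibitem{WW} E.~T.~Whittaker and G.~N.~Watson, \emph{A course of modern analysis}, 4th ed.,
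Cambridge University Press, 1927.

\bibitem{Wi} G.~Wilson, Bispectral commutative ordinary differential operators, J. Reine Angew.
Math. 442 (1993), 177--204.
\end{thebibliography}
\end{document}
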